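\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,latexsym}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{que}[thm]{Question}
\newtheorem{block}[thm]{}

\newcommand{\A}{\mathcal{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\ee}{\mathbf{e}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{\bf Resultants of theta functions and moduli spaces of polarized abelian varieties of small dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We prove that the moduli spaces $\A_g(1,\dots,1,d)$ of polarized abelian varieties of dimension $g=5$ or $6$ are of general type whenever the squarefree part of $d$ does not divide $30$, in particular for all primes $d\geq 7$. The space $\A_5(1,1,1,1,6)$ is not uniruled. We also prove that $\A_4(1,1,1,p)$ is of general type for all primes $p\geq 29$, and $\A_3(1,1,p)$ for all primes $p\geq 67$. The main tool is the resultant of $g+1$ theta functions. It is a modular form of slope at most $6$ at the principal cusp, and $6$ is the canonical slope in dimension five.
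\end{abstract}

\section*{Introduction}
Let $\A_g(D)$ be the moduli space of complex abelian varieties of dimension $g$ with a polarization of type $D$. For principal polarizations its Kodaira dimension is now known. The space $\A_g$ is unirational for $g\leq 5$. It is of general type for $g\geq 7$ by Tai, Freitag and Mumford (see \cite{T1}, \cite{Mu}, \cite{HS}). Wang \cite{Wa}, building on \cite{DSS}, recently proved that $\kappa(\A_6)=0$. For surfaces, Gritsenko \cite{Gr} proved that $\A_2(1,d)$ is not uniruled for $d>36$. Sankaran \cite{Sa} proved that $\A_2(1,p)$ is of general type for primes $p\geq 173$, and Erdenberger \cite{Er} lowered the bound to $37$.

For non-principal polarizations in higher dimension the results in the literature leave a wide gap. Kanev \cite{K1}, \cite{K2} proved that $\A_3(1,1,d)$ is unirational for $d\leq 4$, using that Prym varieties of coverings of elliptic curves have type $(1,\dots,1,d)$. On the other side, Tai \cite{T2} proved that $\A_g(D)$ is of general type for $g\geq 16$, and for $g\geq 8$ with restrictions on $D$. Horinaga and Maeda \cite{HM} settled $g=12$. The results of Schellhammer \cite{Sc} for $g\geq 3$ require a full level structure. We know of no published example of a space $\A_g(1,\dots,1,d)$ of general type with $3\leq g\leq 6$.

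This paper treats these four dimensions. We prove that $\A_g(1,\dots,1,p)$ is of general type for every prime $p\geq p_g$, where
\[
p_3=67,\qquad p_4=29,\qquad p_5=p_6=7 .
\]
For $g=5$ and $6$ we obtain general type for every $d$ whose squarefree part does not divide $30$, and we prove that $\kappa(\A_5(1,1,1,1,6))\geq 0$. Thus, although $\A_5$ is unirational, only the primes $2,3,5$ can give spaces $\A_5(1,1,1,1,p)$ that are not of general type. We do not decide these three cases, and we do not claim that the bounds $p_g$ are optimal.

The proof starts from the observation that $g+1$ sections of the polarizing line bundle have a resultant. It is a modular form of weight $k=(g+1)!\,d/2$, and it is not identically zero as soon as $d\geq g+1$. We show that it vanishes to order at least $k/6$ at the principal cusp. For $g=5$ this is exactly what a pluricanonical form requires. The difficulty lies in the other boundary divisors, whose number grows with $d$. Those over the deeper cusps are not controlled by the cusps of corank one, as they are for principal polarizations. We bound the order of the resultant along them by the second moments of certain sets of $g+1$ lattice points. This settles $7\leq p\leq 23$. Larger primes, and the dimensions $3$ and $4$, are handled by determinants of theta constants and by a dimension count.

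Several ideas come from earlier work. The resultant is an analogue of the discriminant of the theta divisor, studied by Mumford \cite{Mu} and Yoshikawa \cite{Yo}. Debarre, Hulek and Spandaw \cite{DHS} proved the non-vanishing that we need, and noticed that for $d=g+1$ base points occur along a divisor of the moduli space. Positivity is derived from Hilbert and Chow points by Cornalba and Harris \cite{CH} and by Bost \cite{Bo}. The relation between Chow forms and initial ideals is developed in \cite{KSZ}. The dimension count extends the one of Tai \cite{T1} to cusps of arbitrary corank.

The paper is arranged as follows. In Section~\ref{s1} we attach to a modular form finitely many numbers $\nu_{r,e}$ and show that they control the extension of pluricanonical forms. Section~\ref{s2} studies the resultant; its main points are Propositions~\ref{rankone} and~\ref{moment}. Section~\ref{s3} constructs the determinants, and Section~\ref{s4} contains the dimension count. The main results, Theorems~\ref{main}, \ref{six} and~\ref{low}, are proved in Section~\ref{s5}. Two elementary lemmas are left to the appendices.

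\medskip
\noindent{\bf Notation and conventions.}
We work over $\C$ and assume $3\leq g\leq 6$. In Sections~\ref{s1}--\ref{s4} the integer $d$ is squarefree, and $p$ always denotes a prime. We write $\ee(x)=e^{2\pi ix}$, $T[v]={}^tvTv$, and $\HH_g$ for the Siegel upper half space. Unless a group is specified, a modular form has positive integral or half-integral weight and belongs to some arithmetic subgroup of $Sp_{2g}(\Q)$, with a multiplier system of finite order. We pass to a power without comment in order to make the multiplier system trivial. Kodaira dimensions are those of smooth projective models.

\medskip
\noindent{\bf Contents.}
1.~Modular forms and pluricanonical forms,\; 2.~Resultants of theta functions,\; 3.~Determinants of theta constants,\; 4.~A dimension count,\; 5.~General type results,\; Appendix~A.~Ages of automorphisms,\; Appendix~B.~Moments of lattice points.

\section{Modular forms and pluricanonical forms}\label{s1}

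\begin{block}\label{setup}
Let $X=\Z^g$ and let $Y\subset X$ be a sublattice of index $d$. All such sublattices are equivalent under $GL_g(\Z)$. The lattice $\Lambda=\Z^g\oplus Y$ in the standard symplectic space $\Q^{2g}$ has type $(1,\dots,1,d)$. Let $\Gamma=\Gamma_d$ be its stabilizer in $Sp_{2g}(\Q)$. Then $\A_g(1,\dots,1,d)=\Gamma\backslash\HH_g$, and the point $Z$ corresponds to $A_Z=\C^g/(\Z^g+ZY)$. The translation $Z\mapsto Z+B$ belongs to $\Gamma$ if and only if $BY\subset\Z^g$.

Every rational Lagrangian subspace is $\Gamma$-equivalent to $U=\Q^g\oplus 0$. Indeed, since $d$ is squarefree, $\Lambda$ has a basis $e_i,f_i$ with the $e_i$ in the given subspace and with pairing matrix $(e_i,f_j)$ equal to $\mathrm{diag}(1,\dots,1,d)$. Adding to $f_j$ multiples of the $e_i$ with $i<j$ makes the $f_j$ mutually orthogonal.

Let $W\subset\Z^g=U\cap\Lambda$ be a primitive sublattice of rank $r\geq1$. Put $X_W=Hom(W,\Z)$, let $Y_W$ be the image of $Y$ in $X_W$, and let
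\[
e(W)=[X_W:Y_W]=[W_\Q\cap\Lambda^\vee:W].
\]
This is a divisor of $d$. We call $(r,e(W))$ the \emph{type} of $W$, and consider only pairs $(r,e)$ which occur as types. After a change of basis one has $W=\Z^r\oplus0$ and $Y=Y_W\oplus Y'$, as one sees by reducing modulo the primes dividing $d$. Hence sublattices of the same type are equivalent under $GL_g(\Z)\cap\Gamma$. The \emph{principal cusp} is the one of type $(1,1)$.
\end{block}

\begin{dfn}
Let $F=\sum a(T)\ee(\tr TZ)$ be a nonzero modular form of weight $k$. Its \emph{exponents} are the $T$ with $a(T)\neq0$. They are positive semidefinite quadratic forms on $U$. We put
\[
\nu_{r,e}(F)=\frac{(g+1)\,r}{k}\;\inf\Bigl(\frac{\det T|_W}{e}\Bigr)^{1/r},
\]
where $T$ runs over the exponents and $W$ over the sublattices of type $(r,e)$. We also put $\nu_0(F)=\min_e e\,\nu_{1,e}(F)$. This is the infimum of $(g+1)T[v]/k$ over all exponents and all nonzero $v\in\Z^g$.
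\end{dfn}

Let $h_r=r/\gamma_r$, where $\gamma_r$ is Hermite's constant. One has
\[
h_1=1,\quad h_2=\sqrt3,\quad h_3>2.381,\quad h_4>2.828,\quad h_5>3.29,\quad h_6>3.6 .
\]
Parts (b) and (c) below follow the argument of Barnes and Cohn \cite{BC}; compare \cite{Sc}.

\begin{lem}\label{herm}
{\rm(a)} The number $\nu_{r,e}(FG)$ is at least the mean of $\nu_{r,e}(F)$ and $\nu_{r,e}(G)$, weighted by the weights of $F$ and $G$.

{\rm(b)} $\nu_{r,e}\geq h_r\,\nu_0\,e^{-1/r}$.

{\rm(c)} If $d=p$, then $\nu_{r,p}\geq h_r\,p^{1/r-1}\min(\nu_{1,p},\,p\,\nu_{1,1})$.
\end{lem}
{\bf Proof.}
An exponent of $FG$ is a sum of exponents of $F$ and $G$, and $\det^{1/r}$ is superadditive on semidefinite forms. This gives (a). Part (b) is Hermite's inequality for $T|_W$. For (c) let $W'=\{v\in W\mid v\cdot Y\subset p\Z\}$, which has index $p^{r-1}$ in $W$. A vector of $W'$ is either divisible by $p$ or lies in a sublattice of type $(1,p)$. So the minimum of $(g+1)T/k$ on $W'$ is at least $\min(p\nu_{1,p},p^2\nu_{1,1})$. Now apply Hermite's inequality to $W'$.
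\hfill$\Box$

\bigskip
\noindent
If $F$ belongs to a subgroup $\Gamma'\subset\Gamma$ of finite index, its \emph{norm} is $\prod_{\gamma\in\Gamma'\backslash\Gamma}F|\gamma$.

\begin{lem}\label{norm}
Let $d=\ell d'$ with $\ell$ prime. Let $F$ be a form for $\Gamma_{d'}$ with $\nu_{r,e}(F)\geq c_r$ for all types $(r,e)$. Then its norm $G$ for $\Gamma_d$ satisfies, for all types,
\[
\nu_{1,e}(G)\geq c_1,\qquad \nu_{r,e}(G)\geq\frac{2\sqrt\ell}{\ell+1}\,c_r\quad(r\geq2).
\]
\end{lem}
{\bf Proof.}
The factors of $G$ correspond to the $\ell+1$ lattices $\Lambda'$ with $\Lambda\subset\Lambda'\subset\Lambda^\vee$ and $[\Lambda':\Lambda]=\ell$. By (\ref{setup}) each factor has, with respect to its own lattice $\Lambda'$, the same invariants as $F$. Let $W$ have type $(r,e)$ and let $W'=W_\Q\cap\Lambda'$. If $\ell\nmid e$, then $W'=W$ has the same type for every $\Lambda'$. If $\ell\mid e$, then $W'$ has type $(r,e/\ell)$. It equals $W$ for $\ell$ of the lattices, and contains $W$ with index $\ell$ for the remaining one. Therefore
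\[
\nu_{r,e}(G)\geq\frac{\ell\cdot\ell^{-1/r}+\ell^{1/r}}{\ell+1}\,c_r ,
\]
and the lemma follows.
\hfill$\Box$

\bigskip
\noindent
For a form $F$ of weight $k$ for $\Gamma$, let $m(F)$ be $(g+1)/k$ times the least multiplicity of $F$ at a point $Z$ for which $A_Z$ is a polarized product with an elliptic factor. The following is a version of Tai's extension criterion \cite{T1}.

\begin{pro}\label{crit}
Suppose that $F$ is a nonzero form for $\Gamma$ with $\nu_{r,e}(F)\geq1$ for all types and, in case $g\leq4$, with $m(F)\geq5-g$. Then $\kappa(\Gamma\backslash\HH_g)\geq0$. If all these inequalities are strict, then $\Gamma\backslash\HH_g$ is of general type.
\end{pro}
{\bf Proof.}
We may assume that $k=(g+1)l$ with $l$ an integer. Then $\Omega=F\cdot(\bigwedge dZ_{ij})^l$ is a regular pluricanonical form on the open set over which $\Gamma/\pm1$ acts freely. Embed this set in a smooth projective variety. Let $(t,u)$ be coordinates at a general point of a divisor $t=0$ of the complement, and write $t=\ee(\tau)$. The period map lifts to a map $Z(\tau,u)$ with $Z(\tau+1,u)=\gamma Z(\tau,u)$, where $\gamma\in\Gamma$ is defined up to sign.

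By the monodromy theorem, $\gamma=\gamma_s\gamma_u$ with commuting factors, where $\gamma_s$ has finite order $n$ and $(\gamma_u-1)^2=0$. By (\ref{setup}) we may assume that $\gamma_u$ is the translation by a rational matrix $B$. By the nilpotent orbit theorem \cite{Sd} one has $B\geq0$ and
\[
Z=\tau B+Z_0(t^{1/n},u),
\]
where $Z_0$ is holomorphic and $icB+Z_0(0,0)\in\HH_g$ for large $c$. The Fourier expansion gives $F(Z)=O(|t|^b)$, where $b\geq0$ is the minimum of $\tr TB$ over the exponents. Moreover
\[
\Omega=F(Z)\,J^l\,(d\tau\wedge du)^l,\qquad J=\det(B+\partial_\tau Z_0,\ \partial_uZ_0).
\]
It suffices to prove that $F(Z)J^l=O(|t|^l)$.

The substitution $\tau\mapsto\tau+1$ transforms $Z_0$ and each column of $J$ by $\gamma_s$. Choose coordinates on the Lagrangian Grassmannian which linearize $\gamma_s$ at its fixed point $Z_0(0,0)$. A row of $J$ with eigenvalue $\ee(a)$, $0\leq a<1$, is then divisible by $t^a$. So $J=O(|t|^\alpha)$, where the \emph{age} $\alpha$ is the sum of these numbers $a$. If $\alpha\geq1$ we are done. Otherwise, by Lemma~\ref{age} and after a change of sign, one of the following holds:
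\begin{itemize}
\item[(i)] $\gamma_s=1$;
\item[(ii)] $g\leq4$, $\alpha=(g+1)/6$, and $\gamma$ has characteristic polynomial $(x^2-x+1)(x-1)^{2g-2}$.
\end{itemize}
The polynomials $x^2-x+1$ and $(x-1)^2$ generate the unit ideal of $\Z[x]$. So in case (ii) the lattice $\Lambda$ splits orthogonally according to them, and in both cases $\gamma_u\in\Gamma$.

Suppose $B\neq0$. Let $W$, of type $(r,e)$, be the primitive sublattice spanning its image. Since $BY_W\subset W$, the determinant of $B$ as a form on $X_W$ is at least $1/e$. Thus $\tr TB\geq r(\det T|_W/e)^{1/r}\geq l$ for every exponent, as required.

Suppose $B=0$. In case (i) the map $Z$ is holomorphic in $(t,u)$, so $\Omega$ is regular. In case (ii) the point $Z_0(0,u)$ is a polarized product with an elliptic factor, and $Z-Z_0(0,u)=O(|t|^{1/6})$. Hence $F(Z)=O(|t|^{(5-g)l/6})$, and $(5-g)/6+\alpha=1$.

This proves the first assertion. If the inequalities are strict, fix forms $f_i$ of a common weight which embed $\Gamma\backslash\HH_g$. For large divisible $j$ the argument applies to all the forms $F^jf_i$, so a pluricanonical map is birational.
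\hfill$\Box$

\section{Resultants of theta functions}\label{s2}

\begin{block}\label{res}
Let $L$ be the standard polarizing line bundle on $A_Z$. The space $H^0(L^m)$ has the basis
\[
\theta^{(m)}_b(z,Z)=\sum_{n\in b}\ee\bigl(Z[n]/2m+n\cdot z\bigr),\qquad b\in X/mY .
\]
We write $\theta_a=\theta^{(1)}_a$. Let $s=(s_0,\dots,s_g)$ consist of linear combinations of the $\theta_a$ with constant coefficients. For $m\geq g+2$ consider the Koszul complex of $s$, with terms
\[
K_j=\textstyle\bigwedge^j\C^{g+1}\otimes H^0(L^{m-j}),\qquad 0\leq j\leq g+1 .
\]
It is exact if and only if the $s_i$ have no common zero. Let $R_m(s;Z)$ be its determinant in the theta bases. This is an alternating product of minors, of total degree $\sum(-1)^{j+1}j\dim K_j=(g+1)!\,d$. The entries are theta constants, of weight $1/2$. So $R_m$ has weight
\[
k=(g+1)!\,d/2 .
\]

Write $z=\xi+Z\eta$ with $\xi,\eta\in\R^g$, and give $L$ the metric $\|s_i\|=|s_i|\,e^{-\pi\im Z[\eta]}$. Its curvature form $\omega$ on the universal family has constant coefficients in $d\xi,d\eta$, so $\omega^{g+1}=0$. We use the following properties of the Deligne pairing $\langle L,\dots,L\rangle$ of $g+1$ copies of $L$, a metrized line bundle on $\HH_g$ (see \cite{De}, \cite{El}, \cite{Du}, \cite{BE}).
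\begin{itemize}
\item It has a holomorphic section $\langle s\rangle$, polynomial in $s$, which vanishes exactly where the $s_i$ have a common zero. It is canonically isomorphic to $\bigotimes(\det K_j)^{(-1)^j}$, and $\langle s\rangle$ corresponds to the determinant of the Koszul complex.
\item Its curvature is the fiber integral of $\omega^{g+1}$.
\item Let $\psi_i$ be continuous functions on $A_Z$ with $\omega_i=\omega+dd^c\psi_i\geq0$ and $\log\|s_i\|\leq\psi_i$. Then
\begin{equation}\label{energy}
\log\|\langle s\rangle\|\leq\sum_{j=0}^g\int_{A_Z}\psi_j\,\omega_0\wedge\dots\wedge\omega_{j-1}\wedge\omega^{g-j}.
\end{equation}
Indeed, by the formula for a change of metrics, the left side minus the right side is $\sum_j\int(\log\|s_j\|-\psi_j)\,\omega_{j+1}\wedge\dots\wedge\omega_g$, the $j$-th integral being taken over $s_0=\dots=s_{j-1}=0$.
\end{itemize}
The theta bases give a frame $\varepsilon_m$ of the Deligne pairing with $\langle s\rangle=R_m\varepsilon_m$. In particular $R_m$ is holomorphic. The function $\log\|\varepsilon_m\|$ is pluriharmonic. It is invariant under a subgroup of finite index of $\Gamma$, because $\sum(-1)^j\dim K_j=0$. Since the Satake boundary has codimension at least $2$, it is constant. So $R_m$ is independent of $m$ up to a constant factor. We obtain a modular form $R(s)$ of weight $k$, the \emph{resultant}, with $|R(s)|=\|\langle s\rangle\|$.

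By the theta transformation formula \cite[\S8.6]{BL}, an element $\gamma\in\Gamma$ acts on the $\theta_a$ by a constant matrix $\rho(\gamma)$, up to the factor of automorphy and a translation by a half period. Translations preserve $\|\langle s\rangle\|$. Hence
\begin{equation}\label{transf}
R(s)|\gamma=\mathrm{const}\cdot R(\rho(\gamma)s).
\end{equation}
\end{block}

\begin{lem}[{\cite{DHS}}]\label{nonzero}
If $a_0,\dots,a_g\in X/Y$ are distinct, then $R(\theta_{a_0},\dots,\theta_{a_g})$ is not identically zero.
\end{lem}
{\bf Proof.}
Choose a basis $y_i$ of $Y$ such that $(y_1+\dots+y_g)/d$ generates $X/Y$, and take $Z$ diagonal in this basis. Then $\theta_a$ is a product of $g$ elliptic theta functions, each with characteristic $a/d$. In each coordinate, distinct characteristics have disjoint zeros. So at most $g$ of the $\theta_a$ vanish at any point.
\hfill$\Box$

\bigskip
\noindent
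Let $\beta$ be the function of period $1$ which equals $x^2-x+1/6$ on $[0,1]$.

\begin{pro}\label{rankone}
Let $v$ generate a sublattice of type $(1,e)$.

{\rm(a)} Every exponent of every $R(s)$ satisfies $T[v]\geq k/6$.

{\rm(b)} Every exponent of $R(\theta_{a_0},\dots,\theta_{a_g})$ satisfies
\[
T[v]\geq k\,e^2\Bigl(\frac1{12}+\frac1{g(g+1)}\sum_{i<j}\beta\Bigl(\frac{v\cdot(a_i-a_j)}{e}\Bigr)\Bigr).
\]
\end{pro}
{\bf Proof.}
We begin with (b). Fix $Z$, put $Z_t=Z+it\,v\,{}^tv$, and let $t\to+\infty$. On $A_{Z_t}$ we have the function $y=v\cdot\eta/e$ with values in $\R/\Z$. Let $y_i=-v\cdot a_i/e$. Then
\[
\log\|\theta_{a_i}\|\leq\log\sum_{n\in a_i}e^{-\pi\im Z_t[n+\eta]}\leq\psi_i+O(1),\qquad
\psi_i=-\pi te^2\,\mathrm{dist}(y-y_i,\Z)^2 .
\]
The function $\pi\im Z_t[\eta]+\psi_i$ is convex in $\eta$, so $\omega+dd^c\psi_i\geq0$. All the $\psi_i$ depend on the single real linear function $y$. Therefore $dd^c\psi_i\wedge dd^c\psi_j=0$, and
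\[
dd^c\psi_i\wedge\omega^{g-1}=\frac{c_t}{g}\bigl(\delta(y-y_i-\tfrac12)-1\bigr)\,\omega^g,\qquad c_t=t\,(\im Z_t)^{-1}[v]\longrightarrow1 .
\]
The mean of $\mathrm{dist}(y,\Z)^2$ is $1/12$, and $\mathrm{dist}(x+\frac12,\Z)^2-\frac1{12}=\beta(x)$. As $\int\omega^g=g!\,d$, the inequality \eqref{energy} becomes
\[
\log|R(Z_t)|\leq-\pi te^2g!\,d\,\Bigl(\frac{g+1}{12}+\frac{c_t}g\sum_{i<j}\beta(y_i-y_j)\Bigr)+O(1).
\]
For general $Z$ the left side is $-2\pi t\min T[v]+O(1)$. This proves (b). For (a) the same calculation applies with $e$ replaced by $1$ and all $y_i=0$, because $v\cdot n\in\Z$ for every $n\in X$.
\hfill$\Box$

\bigskip
\noindent
For a finite set $S\subset\Z^r$ and a quadratic form $B$, let $\sigma_B(S)$ be the sum of $B[n-n']$ over the unordered pairs in $S$. Let $\mu_S$ be the distribution of $\sum_{n\in S}\alpha_nn$ in $\R^r/\Z^r$, where $(\alpha_n)$ is uniform on the standard simplex. We call a finite family of sets \emph{balanced} if the average of their measures $\mu_S$ is Lebesgue measure. Every member of a balanced family spans $\R^r$ affinely. We write $\overline\sigma_B$ for the average of $\sigma_B(S)$ over the family.

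\begin{pro}\label{moment}
Let $W$ have type $(r,d)$, and let $B$ be a positive definite integral form on $X_W=\Z^r$. If $R(s)\neq0$, there is a balanced family of subsets of $\Z^r$, each with $g+1$ elements, such that every exponent of $R(s)$ satisfies
\[
\tr(T|_WB)\geq\frac{k\,\overline\sigma_B}{(g+1)(g+2)} .
\]
\end{pro}
{\bf Proof.}
Let $h=g-r$. We may assume $X=\Z^r\oplus\Z^h$ and $Y=Y_W\oplus\Z^h$. Fix a very general $Z$ and consider the family $Z+\tau B$. We have to bound from below the order of $R(s)$ in $q=\ee(\tau)$. This order is smallest for general $s$, so we take $s$ general. Let $K$ be the field of Puiseux series in $q$ and $\mathcal O$ its valuation ring.

\emph{Step 1.}\quad For $m\geq1$ and $j\in\Z^r$ let $V_{m,j}$ be the space of dimension $m^h$ spanned by the functions
\[
\sum_{n=(j,n'),\ n'\in c}\ee\bigl(Z[n]/2m+n\cdot z\bigr),\qquad c\in\Z^h/m\Z^h .
\]
One has $V_{m,j}V_{m',j'}\subset V_{m+m',j+j'}$. The substitution $n\mapsto n+my$, for $y\in\Z^r$, defines isomorphisms $\tau_y:V_{m,j}\to V_{m,j+my}$ compatible with products. Let $x_j$ be the generator of $V_{1,j}$.

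We claim that the monomials $x_{n_1}\cdots x_{n_m}$ with $\sum n_i=j$ span $V_{m,j}$. Up to a nonzero constant and an exponential factor, $x_n$ is $\vartheta(z'+Z_{21}n)$, where $\vartheta$ is the Riemann theta function of the lower $h\times h$ block of $Z$. The points $Z_{21}n$ are dense in the corresponding abelian variety. So the span contains all products $\prod\vartheta(z'+t_i)$ with $\sum t_i=Z_{21}j$, and is spanned by them. It is therefore invariant under the theta group, which acts irreducibly on $V_{m,j}$. The claim follows.

\emph{Step 2.}\quad Order the monomials of a given degree $(m,j)$ by $\sum B[n_i]$. Break ties lexicographically, using the lexicographic order of $\Z^r$ on the variables. This order is compatible with products and with the $\tau_y$. Call a monomial \emph{standard} if it is not a linear combination of smaller ones. The standard monomials form a basis of each $V_{m,j}$. So there are $m^g$ of degree $m$ modulo translations, and their barycenters $\bar n=j/m$ are equally distributed over $\frac1m\Z^r/\Z^r$.

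A divisor of a standard monomial is standard, and there are finitely many standard quadratic monomials modulo translations. Hence the differences $n_i-n_{i'}$ in a standard monomial are bounded. Translate each standard monomial so that its first variable is $x_0$. Only finitely many variables then occur. The complement of a monomial ideal in a polynomial ring is a finite disjoint union of sets of the form
\[
M_0\cdot\{\text{all monomials in the }x_n,\ n\in S\},
\]
so the same holds for our representatives. Their number in degree $m$ is $m^g$. Thus $|S|\leq g+1$ for all these sets, with equality for exactly $g!$ of them. The distribution of the barycenters shows that these $g!$ sets form a balanced family.

For $M=x_{n_1}\cdots x_{n_m}$ put $w(M)=\frac12\sum B[n_i-\bar n]$. If $x_n$ has exponent $m\alpha_n$ in $M$, then $w(M)=\frac m2\sum_{n<n'}\alpha_n\alpha_{n'}B[n-n']$. On the $g$-simplex the mean of $\alpha_n\alpha_{n'}$ is $1/((g+1)(g+2))$. So the sum $\ell(m)$ of $w(M)$, over the standard monomials of degree $m$ modulo $Y_W$, satisfies
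\begin{equation}\label{ell}
\ell(m)\sim\frac{d\,\overline\sigma_B}{2(g+1)(g+2)}\,m^{g+1}.
\end{equation}

\emph{Step 3.}\quad Let $H_m$ be the $K$-vector space with basis $\theta^{(m)}_b(z,Z+\tau B)$. For $f\in V_{m,j}$ put
\[
P(f)=\sum_{y\in Y_W}q^{B[j+my]/2m}\,\tau_yf .
\]
As $j$ runs over $\Z^r/mY_W$, the map $P$ takes the bases of Step 1 to the theta basis of $H_m$. Let $N_m\subset H_m$ be the $\mathcal O$-module spanned by the elements $q^{w(M)}P(M)$, for all monomials $M$ of degree $m$. The standard monomials modulo $Y_W$ give a basis of $N_m$. Its determinant with respect to the theta basis has order $\ell(m)$. Since $\theta_a=\sum_{n\in a}q^{B[n]/2}x_n$ and $\frac12\sum B[n_i]=B[j]/2m+w(M)$, one has $\theta_aN_m\subset N_{m+1}$.

By the exactness of the Koszul complexes, $\bigoplus H_m$ is a finite module over the polynomial ring $K[\theta_a]$. Choose finitely many homogeneous generators in $\bigoplus N_m$, and let $N'$ be the $\mathcal O[\theta_a]$-module they generate. Then $N'_m\subset N_m$ is free of rank $dm^g$, and its determinant has some order $\ell'(m)\geq\ell(m)$.

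The graded module $N'\otimes_{\mathcal O}\C$ has dimension $g+1$, so the general linear forms $s_0,\dots,s_g$ are a system of parameters for it. Its Koszul complex is thus exact in large degrees. By Nakayama's lemma so is the Koszul complex of $N'$, whose determinant is therefore a unit. Returning to the theta bases we obtain
\[
\mathrm{ord}_qR(s)=\sum_{i=0}^{g+1}(-1)^i\binom{g+1}i\ell'(m-i)\qquad(m\gg0).
\]
Hence $\ell'(m)=\mathrm{ord}_qR(s)\cdot m^{g+1}/(g+1)!+O(m^g)$. Comparison with \eqref{ell} finishes the proof.
\hfill$\Box$

\begin{cor}\label{const}
Every nonzero $R(s)$ satisfies $\nu_0\geq(g+1)/6$ and $\nu_{r,d}\geq c_r\,d^{-1/r}$, where
\[
(c_1,c_2,c_3)=(15,\ 4.5,\ 2.83)\ \text{ if }g=5,\qquad (c_1,c_2)=(24.5,\ 4.4)\ \text{ if }g=6 .
\]
\end{cor}
{\bf Proof.}
The first inequality is Proposition~\ref{rankone}(a). Proposition~\ref{moment} and Lemma~\ref{points} give $(g+1)\tr(T|_WB)\geq kc_r(\det B)^{1/r}$. By homogeneity and continuity this holds for all real $B>0$. The infimum of $\tr(T|_WB)$ subject to $\det B=1$ is $r(\det T|_W)^{1/r}$.
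\hfill$\Box$

\begin{pro}\label{small}
Let $g=5$ and $d=p$ with $7\leq p\leq23$. There is a nonzero form for $\Gamma$ with $\nu_{1,e}>1$ for $e=1,p$, and with $\nu_{r,e}>b_p$ for all $r\geq2$, where
\[
\begin{array}{c|cccccc}
p&7&11&13&17&19&23\\\hline
b_p&1.53&1.36&1.30&1.19&1.15&1.064
\end{array}
\]
\end{pro}
{\bf Proof.}
Let $R_*$ be the product of the forms $R(\theta_{a_0},\dots,\theta_{a_5})$ over all subsets of $X/Y$ with six elements. It is nonzero by Lemma~\ref{nonzero}. The mean of $\beta(j/p)$ over $0<j<p$ is $-1/(6p)$. So Proposition~\ref{rankone}(b) gives $\nu_{1,p}(R_*)\geq(p-1)/2$.

The $\theta_a$ are the eigenvectors for one of the $p+1$ lines in $\Lambda^\vee/\Lambda$. The stabilizer of this line has index $p+1$ in $\Gamma$ and permutes the $\theta_a$ up to scalars. By \eqref{transf} it preserves $R_*$ up to scalars. Hence the norm $\Phi$ of $R_*$ is the product of $R_*$ and of $p$ other forms of the same weight, each a product of resultants. Corollary~\ref{const} and Lemma~\ref{herm}(a),(c) give $\nu_0(\Phi)\geq1$ and
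\[
(p+1)\,\nu_{r,p}(\Phi)\geq c_r\,p^{1-1/r}+h_r\,\frac{p-1}2\,p^{1/r-1}\qquad(r\leq3).
\]
This yields $\nu_{1,p}>1$ for $p<27$, and $\nu_{2,p},\nu_{3,p}>b_p$. For the other types with $r\geq2$, Lemma~\ref{herm}(b) gives $\nu_{r,e}>b_p$. So $\Phi$ has the required properties, except that we know only $\nu_{1,1}(\Phi)\geq1$. It suffices to find any form $G$ for $\Gamma$ with $\nu_{1,1}(G)>1$, and then to take $\Phi^jG$ with $j$ large.

Let $f_1,\dots,f_n$ be the coefficients of $R(s)$ as a polynomial in $s$. They are forms of weight $k$ for a congruence subgroup, and they satisfy $T[v]\geq k/6$ for all $v\neq 0$ in $\Z^5$. By \eqref{transf} their span is $\Gamma$-invariant. For general $Z$ the system $|L|$ defines a birational morphism onto its image, because $p\geq g+2$ \cite[Proposition~6]{DHS}. The zeros of $R(\,\cdot\,;Z)$ determine this image, and hence the polarized abelian variety $A_Z$. So the map $(f_1:\dots:f_n)$ has generic rank $15$. The homogeneous polynomials of degree $j$ in the $f_i$ therefore span a space of dimension at least $\binom{j+15}{15}$.

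Fix $v$ of type $(1,1)$. The part of such a polynomial with $T[v]=jk/6$ is a Jacobi form of genus $4$, whose weight and index are $O(j)$. It has $O(j^4)$ theta components, so by Lemma~\ref{vector} below it lies in a space of dimension $O(j^{14})$. For large $j$ this part vanishes for some nonzero form $f$ in our space. The norm $G$ of $f$ has $\nu_{1,1}(G)>1$.
\hfill$\Box$

\section{Determinants of theta constants}\label{s3}

\begin{block}\label{det}
Let $d=p$ be odd and let $n=2$ or $4$. Then $X/nY=X/Y\times X/nX$. For $\epsilon=(x,y)\in\frac12\Lambda$ let $\Theta[\epsilon]$ be the $p\times n^g$ matrix with entries
\[
\Theta[\epsilon]_{a,c}=\sum_{m\in a\cap c}\ee\bigl(Z[m+y]/2n+m\cdot x/n\bigr),\qquad a\in X/Y,\quad c\in X/nX .
\]
These are the normalized values of the $\theta^{(n)}_b$ at the point $(x+Zy)/n$. Since $n$ is even, $\Gamma$ acts on the $\theta^{(n)}_b$ by constant matrices, with no translation. These matrices normalize the $p$-part and the $2$-part of the Heisenberg group, so by Schur's lemma they are Kronecker products. Consequently
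\[
\Theta[\epsilon]\,|\,\gamma=P\,\Theta[\gamma^{-1}\epsilon]\,Q
\]
with constant matrices $P,Q$. The group $\Gamma$ is transitive on the nonzero elements of $\frac12\Lambda/\Lambda$.

An $N\times N$ minor of $\Theta[\epsilon]$ has weight $k=N/2$. Each of its exponents satisfies
\begin{equation}\label{minor}
\frac{T[v]}k=\frac1{nN}\sum_{i=1}^N\bigl(v\cdot(m_i+y)\bigr)^2,
\end{equation}
where $m_1,\dots,m_N\in X$ are distinct modulo $Y$ and distinct modulo $nX$. For $n=2$ and $\epsilon=0$ the rows $a$ and $-a$ coincide, so in addition $m_i\not\equiv-m_j$ modulo $Y$ for $i\neq j$. In that case $\Theta$ describes the multiplication map $S^2H^0(L)\to H^0(L^2)$, whose surjectivity is studied in \cite{It}.
\end{block}

\begin{pro}\label{delta}
In each of the following cases there is a nonzero form $\Delta$ for $\Gamma_p$ with the indicated lower bounds.
\[
\begin{array}{cc|ccc}
g&p&\nu_0&\nu_{1,p}&m(\Delta)\\\hline
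5&\geq29&1.047&210/p&\\
4&29&7/6&169/p&4\\
4&\geq31&5/4&193.7/p&4\\
3&\geq67&1.37&341/p&6
\end{array}
\]
In the last case one also has $\nu_{2,p}(\Delta)\geq9.36/\sqrt p$.
\end{pro}
{\bf Proof.}
In the four cases take $(n,N)=(2,29),(2,15),(2,16),(4,64)$. For $g=4$ take $\epsilon=0$. Otherwise take $\epsilon=(0,y)$ with $y\equiv(\frac12,\dots,\frac12)$ modulo $X$. We let $\Delta$ be the norm of a nonzero $N\times N$ minor of $\Theta[\epsilon]$.

\emph{Existence of the minor.} Let $w=(1,n,\dots,n^{g-1})$ and $Y=\{m\mid w\cdot m\equiv0\bmod p\}$. Put $Z=it\cdot1$, divide each column by its largest term, and let $t\to\infty$.

If $\epsilon\neq0$, each class $c$ contains a unique $m$ with $m+y$ shortest. For these vectors $w\cdot m$ takes $n^g$ consecutive values. Since $N\leq p$, the limit matrix contains an invertible diagonal $N\times N$ block.

If $\epsilon=0$, take the rows $0\leq a<N$ and the columns $c\in\{0,1\}^g$ with $w\cdot c<N$. Since $2N-1\leq p$, the limit entry is the number of choices of signs with $\sum\pm w_ic_i=a$. This matrix is triangular with ones on the diagonal.

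\emph{The bound for $\nu_0$.} Let $v$ be primitive. In \eqref{minor} each residue modulo $n$ is taken by $v\cdot m_i$ at most $n^{g-1}$ times. For $g=4$ this gives $T[v]/k\geq(N-8)/2N$. For $g=5$ it gives $1/8$ if $v\cdot y\notin\Z$, and $13/58$ if $v\cdot y\in\Z$. For $g=3$ the two values are $5/16$ and $3/8$. The condition $v\cdot y\notin\Z$ holds for $2^{2g-1}$ of the $2^{2g}-1$ nonzero classes $\epsilon$. Averaging over the factors of the norm we get, for $g=5$ and $g=3$ respectively,
\[
\nu_0\geq\frac6{1023}\Bigl(\frac{512}8+\frac{511\cdot13}{58}\Bigr)>1.047,\qquad
\nu_0\geq\frac4{63}\Bigl(\frac{32\cdot5}{16}+\frac{31\cdot3}8\Bigr)>1.37 .
\]

\emph{The bound for $\nu_{1,p}$.} If $v$ has type $(1,p)$, the integers $v\cdot m_i$ are distinct. Hence $T[v]/k\geq(N^2-1)/(12n)$. For $g=4$ their absolute values are distinct, so $T[v]/k\geq(N-1)(2N-1)/12$.

\emph{The bound for $m(\Delta)$.} A polarized product with an elliptic factor is $\Gamma$-equivalent to a point $Z$ which is block diagonal for a common splitting of $X$ and $Y$. There every $\Theta[\epsilon]$ is a Kronecker product of two matrices, with $n$ and $n^{g-1}$ columns, one of which has a single row. So its rank is at most $n^{g-1}$, and its $N\times N$ minors have multiplicity at least $N-n^{g-1}$.

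\emph{The bound for $\nu_{2,p}$ when $g=3$.} Let $W$ have type $(2,p)$. By \eqref{minor}, $\Sigma=4T|_W/k$ is the mean second moment of $64$ distinct points of a translate of $X_W$. Its minimum is at least $5/4$. Choose a basis in which $\Sigma$ is reduced. Then $\det\Sigma\geq\frac34\Sigma_{11}\Sigma_{22}\geq\frac{75}{64}$ and $\tr\Sigma\leq\frac{32}{15}\det\Sigma$. It follows that $\det(\Sigma+\frac1{12}I)\leq1.184\det\Sigma$. Now $\Sigma+\frac1{12}I$ is the mean second moment of a union of $64$ disjoint unit squares. Among regions of area $64$ the determinant of this moment is smallest for centered ellipses, where it is $(16/\pi)^2$. Thus $2\sqrt{\det\Sigma}\geq9.36$, which is the assertion.
\hfill$\Box$

\section{A dimension count}\label{s4}

\begin{lem}\label{vector}
Let $\Gamma'$ be an arithmetic group of genus $h\geq1$ and let $n=h(h+1)/2$. Suppose that $\dim M_k(\Gamma')\sim vk^n$ for divisible $k$. There is a constant $c$ such that, for every unitary multiplier system $\rho$, the space of $\rho$-valued forms of weight $k\geq0$ has dimension at most $v\,(k+c)^n\dim\rho$.
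\end{lem}
{\bf Proof.}
Choose $n+1$ forms of a sufficiently divisible weight $l$ which define a finite map from the Satake compactification to $\mathbb P^n$. Its degree is $v\,n!\,l^n$. Let $x\in\mathbb P^n$ be general. Suppose that a $\rho$-valued form $f$ of weight $k$ vanishes to order $>k/l$ at all points over $x$. Take a general line through $x$, and a linear form $u$ which vanishes on it only at $x$. On the normalized preimage of the line, $\log(\|f\|^l/|u|^k)$ is subharmonic and bounded above at the cusps. It takes the value $-\infty$ on each component. So it is identically $-\infty$, and $f=0$. The number of conditions imposed was at most $v\,n!\,l^n\binom{[k/l]+n}n\dim\rho$.
\hfill$\Box$

\bigskip
\noindent
Let $\xi(x)=\pi^{-x/2}\Gamma(x/2)\zeta(x)$ and $s=s_r=g-(r-1)/2$. Put
\begin{gather*}
C_r=\frac1{2s}\Bigl(\frac{4\pi}{r(g+1)}\Bigr)^{rs}\,\frac{\prod_{j=2}^r\xi(j)}{\prod_{j=g-r+1}^g\xi(2j)},\\
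\delta_{r,e}=\prod_{p\mid d/e}p^r\,\frac{p^{2g-2r}-1}{p^{2g}-1}\;\prod_{p\mid e}p^{s-1}(p+1)\,\frac{p^r-1}{p^{2g}-1}.
\end{gather*}
The factors of the first product are at most $p^{-r}$, and those of the second are at most $(1+1/p)\,p^{1-s}$. One has the following upper bounds, and $C_r<0.01$ in the remaining cases.
\[
\begin{array}{c|llll}
g&C_1&C_2&C_3&C_4\\\hline
3&78.75&139.2&8.77\\
4&80.64&91.3&7.63&0.091\\
5&51.34&18.15&0.53\\
6&22.35&1.49
\end{array}
\]

\begin{pro}\label{count}
Let $\mu_{r,e}\geq0$ be real numbers such that
\begin{equation}\label{sum}
\sum_{r,e}C_r\,\delta_{r,e}\,\mu_{r,e}^{\,rs_r}<1 .
\end{equation}
Then there is a nonzero form for $\Gamma$ with $\nu_{r,e}>\mu_{r,e}$ for all types.
\end{pro}
{\bf Proof.}
After increasing the $\mu_{r,e}$ slightly we may assume that they are positive, and it suffices to obtain $\nu_{r,e}\geq\mu_{r,e}$. Let $k$ be large and divisible. By Siegel's volume formula \cite{Si} and proportionality (see \cite{T1}), $\dim M_k(\Gamma)\sim v_g(d)\,k^{g(g+1)/2}$, where
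\[
v_g(d)=2\prod_{j=1}^g\frac{\xi(2j)}{2(2\pi)^j}\ \prod_{p\mid d}\frac{p^{2g}-1}{p^2-1}.
\]
The last product is the ratio of the covolumes of $\Gamma_d$ and $\Gamma_1$.

For each type $(r,e)$ fix one sublattice $W$, split off as in (\ref{setup}), and put $h=g-r$. Let $\phi_S$ be the part of the Fourier expansion with $T|_W=S$. We require that
\[
\phi_S=0\quad\text{whenever}\quad\det S<D=e\,\Bigl(\frac{\mu_{r,e}\,k}{r(g+1)}\Bigr)^r ,
\]
and we count these conditions.

The matrices $S$ lie in a sublattice of index $e$ of the half-integral matrices. It has density $2^{r(r-1)/2}/e$ for the measure $dS=\prod_{i\leq j}dS_{ij}$. It suffices to take one $S$ from each orbit of the stabilizer of $Y_W$, which has index $\iota=\prod_{p\mid e}(p^r-1)/(p-1)$ in $GL_r(\Z)$. Once the conditions of rank one are imposed, only those $S$ remain for which the minimum of $S/k$ is bounded below. Together with $\det S<D$ this confines $S/k$ to a compact set modulo $GL_r(\Z)$. So the sums below are Riemann sums.

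For $h>0$ the coefficient $\phi_S$ is a Jacobi form for the group of type $(1,\dots,1,d/e)$ in genus $h$. In the off-diagonal variables it belongs to a space of theta functions of dimension $\det(2S)^h(d/e)^r$. It is even in these variables because $k$ is even. The even theta functions make up half of the space, up to a bounded error. The theta decomposition turns $\phi_S$ into a vector valued form of weight $k-r/2$ with unitary multiplier system. By Lemma~\ref{vector} its vanishing amounts to at most
\[
\tfrac12\,\det(2S)^h\,(d/e)^r\,v_h(d/e)\,k^{h(h+1)/2}
\]
conditions, up to errors whose sum over $S$ is $o(k^{g(g+1)/2})$. This is also true for $h=0$, since $v_0(1)=2$. The term $S=0$ in rank one is negligible.

By Minkowski's formula \cite{Mi}, the reduced forms with $\det S\leq D$ have volume $\frac2{r+1}\xi(2)\cdots\xi(r)\,D^{(r+1)/2}$. The integral of $(\det S)^h$ over them is therefore $\xi(2)\cdots\xi(r)\,D^s/s$. So the number of conditions of type $(r,e)$ is asymptotically at most
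\[
\frac{\iota}{e}\;2^{r(r-1)/2+rh}\;\frac{\xi(2)\cdots\xi(r)\,D^s}{2s}\;(d/e)^r\,v_h(d/e)\,k^{h(h+1)/2}.
\]
This equals $C_r\delta_{r,e}\mu_{r,e}^{rs}\cdot v_g(d)k^{g(g+1)/2}$. By \eqref{sum} there are fewer conditions than forms.
\hfill$\Box$

\section{General type results}\label{s5}

\begin{thm}\label{main}
Let $g=5$ or $6$, and let $d$ be a positive integer whose squarefree part does not divide $30$. Then $\A_g(1,\dots,1,d)$ is of general type.
\end{thm}
{\bf Proof.}
Write $d=d_0n^2$ with $d_0$ squarefree. If $\Lambda$ has type $(1,\dots,1,d)$, then $\Lambda+d_0n\Lambda^\vee$ has type $(1,\dots,1,d_0)$. This defines a finite surjective morphism of the moduli spaces, so we may assume that $d$ is squarefree. By Proposition~\ref{crit} we need a form with all $\nu_{r,e}>1$.

\emph{Case 1. $g=5$, $d\geq53$, or $g=6$, $d\geq23$.} We apply Proposition~\ref{count} with all $\mu_{r,e}=1$. One has
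\[
d\sum_e\delta_{1,e}=a(d):=\prod_{p\mid d}\frac{p^g+p^2}{p^g+1},\qquad
d\sum_e\delta_{r,e}\leq b(d):=\prod_{p\mid d}\frac{1.6}p\quad(r\geq2).
\]
For $g=5$ it suffices that $51.34\,a(d)+18.7\,b(d)<d$. Here $a(d)<1.15$ and $b(d)<0.063$, which settles $d\geq61$. For $d=53,55,57,58,59$ the value $a(d)$ is less than $1.001$, $1.01$, $1.04$, $1.1$, $1.001$ respectively, and the inequality holds again. For $g=6$ it suffices that $22.35\,a(d)+1.6\,b(d)<d$. Here $a(d)<1.07$, $b(d)<0.14$ and $a(23)<1.001$.

\emph{Case 2. $g=5$, $d=p$, $29\leq p\leq47$.} By Lemma~\ref{herm}(b),(c) the form $\Delta$ of Proposition~\ref{delta} has $\nu_{r,e}>1$ for all $(r,e)\neq(3,p)$, and $\nu_{3,p}\geq500\,p^{-5/3}$. This settles $p\leq41$. For $p=43,47$ we have $\nu_{3,p}(\Delta)>0.81$. Take $\mu_{1,1}=0.93$, $\mu_{3,p}=1.3$, the other $\mu_{r,p}$ equal to $1$, and the other $\mu_{r,1}$ equal to $0$. The sum \eqref{sum} is less than $0.84$, so we get a form $G$. Consider a product of powers of $\Delta$ and $G$ in which $\Delta$ carries $3/5$ of the weight. It has $\nu_{1,1}>1$ and all $\nu_{r,p}>1$. By Lemma~\ref{herm}(b) it also has all $\nu_{r,1}>1$.

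\emph{Case 3. $g=5$, the remaining $d$.} The primes $7\leq p\leq23$ are settled by Proposition~\ref{small}. The other values are $d=np$ with
\[
n=2,\ 7\leq p\leq23;\qquad n=3,\ 7\leq p\leq17;\qquad n=5\text{ or }6,\ p=7 .
\]
Apply Lemma~\ref{norm} to the form of Proposition~\ref{small}. The bounds in rank one are preserved. For $n=2,3,5,6$ the other bounds are divided by less than $1.061$, $1.155$, $1.342$, $1.225$ respectively. In each case this number is less than $b_p$.

\emph{Case 4. $g=6$, the remaining $d$.} For $7\leq p\leq19$ take the norm of any nonzero resultant. By \eqref{transf}, Corollary~\ref{const} and Lemma~\ref{herm} it satisfies
\[
\nu_{1,p}\geq24.5/p,\qquad\nu_{2,p}\geq4.4/\sqrt p,\qquad\nu_{r,e}\geq\tfrac76\,h_r\,e^{-1/r}.
\]
So all its invariants exceed $1$. For $p=7,11$ those with $r\geq2$ exceed $1.24$. Lemma~\ref{norm} then settles the last values $d=14,21,22$.
\hfill$\Box$

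\begin{thm}\label{six}
The space $\A_5(1,1,1,1,6)$ has non-negative Kodaira dimension. In particular it is not uniruled.
\end{thm}
{\bf Proof.}
Let $R$ be the resultant of all six functions $\theta_a$. An invertible linear substitution of the six sections multiplies $R$ by a constant. So by \eqref{transf} it is a form for $\Gamma$. If $v$ has type $(1,e)$, then $v\cdot a$ takes each value modulo $e$ exactly $6/e$ times. The sum in Proposition~\ref{rankone}(b) is then $3/e^2-1/2$. Hence $\nu_{1,e}\geq(2e+3/e)/5\geq1$ for $e=1,2,3,6$. Corollary~\ref{const} gives $\nu_{2,6}>1$, and Lemma~\ref{herm}(b) gives $\nu_{r,e}\geq1$ for the other types. Now apply Proposition~\ref{crit}.
\hfill$\Box$

\begin{thm}\label{low}
The space $\A_4(1,1,1,p)$ is of general type for every prime $p\geq29$. The space $\A_3(1,1,p)$ is of general type for every prime $p\geq67$.
\end{thm}
{\bf Proof.}
Let $\Delta$ be the form of Proposition~\ref{delta}. For $g=4$ and $p=29$ it satisfies the strict inequalities of Proposition~\ref{crit}, by Lemma~\ref{herm}(b),(c).

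In the other cases put $t=1/2$ if $g=4$ and $t=2/5$ if $g=3$. Let
\[
\mu_{r,e}=\max\Bigl(0,\ \frac{1-t\,\nu_{r,e}(\Delta)}{1-t}\Bigr)
\]
for the types $(1,1)$ and $(r,p)$, and let $\mu_{r,1}=0$ for $r\geq2$. Suppose that \eqref{sum} holds, and let $G$ be the resulting form. Take a product of powers of $\Delta$ and $G$ in which $\Delta$ carries the fraction $t$ of the weight. It has all $\nu_{r,e}>1$ by Lemma~\ref{herm}(a),(b), and its invariant $m$ is at least $t\,m(\Delta)>5-g$. So it remains to verify \eqref{sum}.

The term of type $(1,1)$ is at most $80.64\cdot0.75^4/31<0.824$ for $g=4$, and at most $78.75\cdot0.7534^3/67<0.503$ for $g=3$. For the type $(r,p)$, Proposition~\ref{delta} and Lemma~\ref{herm} give a bound $\nu_{r,p}(\Delta)\geq cp^{-a}$, listed below. Put $u=tcp^{-a}$ and $b=(s-1)/a$. The corresponding term is at most
\[
C_r\,(1+1/p)\,(1-t)^{-rs}\,(tc)^{-b}\max_{0\leq u\leq1}u^b(1-u)^{rs},
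\]
and the maximum is attained at $u=b/(b+rs)$. One obtains:
\[
\begin{array}{c|ll|ll}
&\multicolumn{2}{c|}{g=4,\ p\geq31}&\multicolumn{2}{c}{g=3,\ p\geq67}\\
r&\nu_{r,p}(\Delta)\geq&\text{term}\leq&\nu_{r,p}(\Delta)\geq&\text{term}\leq\\\hline
1&193\,p^{-1}&0.001&341\,p^{-1}&0.001\\
2&335\,p^{-3/2}&0.035&9.36\,p^{-1/2}&0.175\\
3&2.97\,p^{-1/3}&0.016&3.26\,p^{-1/3}&0.281\\
4&3.53\,p^{-1/4}&0.001
\end{array}
\]
The sum \eqref{sum} is thus less than $0.88$ for $g=4$ and less than $0.97$ for $g=3$.
\hfill$\Box$

\begin{cor}
In the cases of Theorems~\ref{main} and~\ref{low}, the space $\A_g(1,d,\dots,d)$ is of general type. So are the moduli spaces of principally polarized abelian varieties of dimension $g$ with a cyclic subgroup, or with a point, of order $d$.
\end{cor}
{\bf Proof.}
The first space is isomorphic to $\A_g(1,\dots,1,d)$ by \cite{BL2}. A cyclic subgroup of order $d$ of a principally polarized abelian variety defines a cyclic \'etale covering, which is polarized of type $(1,\dots,1,d)$. So the other two spaces are finite covers of $\A_g(1,\dots,1,d)$.
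\hfill$\Box$

\begin{que}
For $d\leq5$ every polarization of type $(1,1,1,1,d)$ has base points, and the resultant vanishes identically. Is $\A_5(1,1,1,1,d)$ uniruled for all these $d$? Is the Kodaira dimension of $\A_5(1,1,1,1,6)$ equal to zero?
\end{que}

\appendix
\section{Ages of automorphisms}

Let $\gamma\in Sp_{2g}(\Q)$ have finite order and fix a point of the complex Lagrangian Grassmannian. Its eigenvalues on the tangent space are $\lambda_i\lambda_j$, $i\leq j$, where $\lambda_1^{\pm1},\dots,\lambda_g^{\pm1}$ are its eigenvalues on $\C^{2g}$. An eigenvalue $\ee(a)$ with $0\leq a<1$ contributes $a$ to the age. For $g\geq5$ the next lemma is due to Tai \cite{T1}. We include a proof which covers $3\leq g\leq6$.

\begin{lem}\label{age}
If $\gamma\neq\pm1$ has age less than $1$, then $g\leq4$, the $\lambda_i$ are $\pm(\ee(1/6),1,\dots,1)$ up to order, and the age is $(g+1)/6$.
\end{lem}
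{\bf Proof.}
Suppose that some $\lambda_i$ has order $n$ with $\varphi(n)=2h\geq4$. By rationality we may assume that $\lambda_1,\dots,\lambda_h$ represent the pairs of conjugate primitive $n$-th roots of unity. Their $h(h+1)/2$ products are nontrivial $n'$-th roots of unity, where $n'=n$ for odd $n$ and $n'=n/2$ for even $n$. At least $h$ of them are distinct, so the age is at least $h^2/n'$. For $h=3,4,5,6$ one has $n'\leq9,15,11,21$, and for $n=8$ one has $n'=4$. For $n=5,10$ the three products are distinct and contribute at least $6/5$. For $n=12$ they are $\ee(j/6)$ with $j$ running over $(1,5,3)$, $(1,1,4)$ or $(5,5,2)$. In all cases the age is at least $1$.

So all $\lambda_i$ have order $1,2,3,4$ or $6$. Suppose that two of them, $\lambda$ and $\lambda'$, are not real. Their squares contribute less than $1$ only if they are both $\ee(1/3)$, or if they are $\ee(1/3)$ and $-1$. Then $\lambda\lambda'$ contributes at least $1/3$, respectively $5/12$, and the age is again at least $1$. If both $1$ and $-1$ occur and $\lambda$ is a third eigenvalue, then $-1,\lambda,-\lambda$ contribute at least $1$. There remains $\pm(\ee(a),1,\dots,1)$ with $0<a<1$. Its age is $\{2a\}+(g-1)a$, which is less than $1$ only for $a=1/6$ and $g\leq4$.
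\hfill$\Box$

\section{Moments of lattice points}

\begin{lem}\label{points}
Let $B$ be a positive definite real form of determinant $1$ on $\Z^r$. For a balanced family of sets with $g+1$ elements one has the following lower bounds for $\overline\sigma_B$.
\[
\begin{array}{c|ccc}
&r=1&r=2&r=3\\\hline
g=5&105&31.5&19.81\\
g=6&196&35.2
\end{array}
\]
\end{lem}
{\bf Proof.}
For $r=1$ the minimum of $\sigma_B$ is attained by consecutive integers.

\emph{The case $r=2$, $g=5$.} Let $u$ be a shortest vector and $\lambda=B[u]$, so that $\lambda^2\leq4/3$. The lattice is a union of rows parallel to $u$, and adjacent rows have squared distance $1/\lambda$. If $S$ has $k_i$ points in the $i$-th row, then
\[
\sigma_B(S)\geq a\lambda+c/\lambda,\qquad a=\tfrac12\sum(k_i^3-k_i),\quad c=\sum_{i<j}k_ik_j(i-j)^2 .
\]
For the distributions in two or three rows we obtain the following pairs $(a,c)$.
\[
\begin{array}{cccccc}
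3+3&4+2&5+1&4+1+1&3+2+1&2+2+2\\\hline
(24,9)&(33,8)&(60,5)&(30,12)&(15,17)&(17,16)
\end{array}
\]
The last entry needs a separate argument. If $S$ consists of three pairs $\{n_i,n_i+u\}$, then $\sigma_B(S)=9\lambda+4\sum_{i<j}B[n_i-n_j]\geq9\lambda+4(2\lambda+4/\lambda)$. Otherwise $a\geq18$ and $c\geq24$.

If $S$ lies in two non-adjacent rows, we may use the pair $(15,17)$. The same is true for four rows, where $a\geq6$ and $c\geq30$, and for more rows, where $c\geq60$, because $9\lambda\leq12/\lambda$. In particular every six-point set which spans the plane has $\sigma_B\geq2\sqrt{216}$.

Let $m_1$ and $m_2$ be the proportions in the family of the sets of types $3+3$ and $4+2$ in adjacent rows. For these sets the row coordinate of $\mu_S$ has a beta distribution, whose density at $1/2$ is $15/8$ and $5/4$ respectively. Since the family is balanced, $\frac{15}8m_1+\frac54m_2\leq1$. Bound all the other sets by the least of the last four entries of the table. The resulting bound for $\overline\sigma_B$ is affine in $(m_1,m_2)$, so it suffices to check the vertices $(0,0)$, $(0,\frac45)$ and $(\frac8{15},0)$. At the first two, every pair that occurs has $ac\geq255$. At the third, the averaged pair $\frac8{15}(24,9)+\frac7{15}(a,c)$ has product at least $252$. Thus $\overline\sigma_B\geq2\sqrt{252}>31.5$.

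\emph{The case $r=2$, $g=6$.} At least six of the six-point subsets of $S$ span the plane, and each pair of points lies in five subsets. So $\sigma_B(S)\geq\frac65\cdot2\sqrt{216}>35.2$.

\emph{The case $r=3$, $g=5$.} Let $Q=\sum_{i<j}(n_i-n_j)\,{}^t(n_i-n_j)$. Then $\sigma_B(S)=\tr QB\geq3(\det Q)^{1/3}$. By the Cauchy--Binet formula $\det Q=36\,V(S)$, where $V(S)$ is the sum of the squared normalized volumes of the tetrahedra with vertices in $S$. For five distinct points which span $\R^3$, the five signed volumes are the coefficients of their affine relation. They are integers with sum zero, and at least three are nonzero. So $V\geq4$ for such a set. At least four of the five-point subsets of $S$ span $\R^3$, and each tetrahedron lies in two five-point subsets. Hence $V(S)\geq8$ and $\sigma_B(S)\geq3\cdot288^{1/3}>19.81$.
\hfill$\Box$

\end{document}
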